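# Delta-convex regularization with globally Hölder derivative in separable superreflexive spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cepedello Boiso's regularization theorem gives delta-convex approximants that either have a globally Hölder derivative or converge uniformly on the whole space. It gives both only in spaces isomorphic to Hilbert space. Later theorems give both, but without delta-convexity. We obtain all three properties at once in every separable superreflexive space. The approximants preserve the infimum and the minimizers, almost preserve the modulus of continuity, and have Hölder constants of optimal order.

## 1. Known results and the new theorem

Let $X\ne\{0\}$ be a real Banach space, $0<\alpha\le1$ and $q=1+\alpha$. Write

$$D_hw(x)=w(x+h)-w(x),\qquad D_h^2w(x)=w(x+h)+w(x-h)-2w(x),$$

$$[w']_\alpha=\sup_{x\ne y}\frac{\|w'(x)-w'(y)\|}{\|x-y\|^\alpha},\qquad \|w\|_{1,\alpha}=\sup|w|+\sup\|w'\|+[w']_\alpha .$$

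A function is *d.c.* (Δ-convex) if it is the difference of two continuous convex functions on $X$. The norm has modulus of smoothness of power type $q$ exactly when, for some $\kappa$,

$$\|x+h\|^q+\|x-h\|^q-2\|x\|^q\le\kappa\|h\|^q\qquad(x,h\in X).\tag{1}$$

By Pisier's theorem [Pi], every superreflexive space has an equivalent norm satisfying (1) for some $\alpha\in(0,1)$.

### Previous results

* **Lasry and Lions** [LL] approximate Lipschitz functions on a Hilbert space uniformly by $C^{1,1}$ functions with the same Lipschitz constant. In Hilbert space these are automatically d.c.

* **Cepedello Boiso** [C, Theorem 1] constructs d.c. approximants $\Delta_n^pf$ that preserve the infimum and the minimizers, for a locally uniformly convex norm satisfying (1). Their derivatives are $\alpha$-Hölder on bounded sets, and globally so when $p=1+\alpha$. Uniform convergence on $X$ is obtained when the modulus of convexity has power type $p\ge2$. The same $p$ serves both purposes only if $X$ is isomorphic to a Hilbert space. No Lipschitz bound is given.

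* **Johanis** [J] approximates Lipschitz functions on superreflexive spaces uniformly by functions with globally $\alpha$-Hölder derivative and the same Lipschitz constant. See also Mudarra and Oikari [MO, Theorem 3.8]. These results do not provide d.c. approximants. For $\alpha<1$, a $C^{1,\alpha}$ function need not be d.c. even on $\mathbb R$.

* **Hájek and Johanis** [HJ] and **Wang** [W] obtain $C^k$ and real-analytic approximations on suitable spaces. These control the Lipschitz constant or the first derivative, rather than the Hölder constant of the derivative.

### New results

We make the following assumption throughout.

> **(H)** $X$ is separable and its norm satisfies (1). Either $\alpha<1$, or $\alpha=1$ and $X$ has an unconditional finite-dimensional decomposition.

Every separable superreflexive space satisfies (H) after renorming. No rotundity is assumed. For $\alpha<1$, no basis or approximation property is assumed.

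Fix $k\in\{1,2,\dots,\infty\}$ such that the norm is $C^k$ off the origin, with each derivative of order at most $k$ bounded on the unit sphere. The choice $k=1$ is always allowed. Call a function *regular d.c.* if it is the difference of two convex $C^k$ functions with locally $\alpha$-Hölder derivatives.

Constants $C$ depend only on $\alpha$, $\kappa$ and, when $\alpha=1$, the unconditional constant. Put
$$Q_\lambda f(x)=\inf_y\{f(y)+\lambda\|x-y\|^q\}.$$

**Theorem 1.** *Let $f:X\to\mathbb R\cup\{+\infty\}$ be proper, lower semicontinuous and bounded below, or let $f:X\to\mathbb R$ be uniformly continuous. For all $\lambda,\eta>0$ there is a regular d.c. function $g$ such that:*

1. *$Q_{\lambda/2}f-\eta\le g\le Q_\lambda f\le f$ on $X$;*
2. *$[g']_\alpha\le C\lambda$ on the whole of $X$;*
3. *$g$ and $f$ have the same infimum and the same minimizers;*
4. *if $f$ has modulus of continuity $\omega$, then $g$ has modulus of continuity $\omega(t)+\eta t$.*

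*The single sequence $g_n$ obtained with $\lambda=n$ and $\eta=1/n$ converges to $f$ pointwise. The convergence is uniform on compact sets if $f$ is finite and continuous, on bounded sets if $f$ is uniformly continuous on bounded sets, and on $X$ if $f$ is uniformly continuous.*

**Corollary 2.** *If $f$ is $L$-Lipschitz and $\varepsilon,\eta>0$, there is a regular d.c. function $g$, with the same infimum and minimizers as $f$, such that*
$$f-\varepsilon\le g\le f,\qquad \operatorname{Lip}g\le L+\eta,\qquad [g']_\alpha\le CL^{1+\alpha}\varepsilon^{-\alpha}.$$
*If $f$ is bounded, one can have $\operatorname{Lip}g\le L$.*

Both follow from a density theorem in which the Hölder bound does not depend on the accuracy.

**Theorem 3.** *Let $A,\delta>0$ and let $u:X\to\mathbb R$ satisfy $[u']_\alpha\le A$. There is a regular d.c. function $g$, with the same infimum and minimizers as $u$, such that on $X$*
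$$0\le u-g\le CA\delta^{1+\alpha},\qquad \|g'-u'\|\le CA\delta^\alpha,\qquad [g']_\alpha\le CA .$$

The difficulty is that the partitions of unity involved have unbounded overlap, so Hölder constants cannot be added term by term. We arrange finite-dimensional approximants in a double array that is monotone in each index. We then show that monotone families can be glued with a loss independent of their number (Lemma 6). Section 6 discusses sharpness and what is not proved.

## 2. Three lemmas

**Lemma 4.** *Let $w:X\to\mathbb R$.*

*(a) If $[w']_\alpha\le M$, then $|D_hw(x)-w'(x)h|\le M\|h\|^q$ and $|D_h^2w|\le2M\|h\|^q$. Conversely, if $w$ is locally bounded and $|D_h^2w|\le M\|h\|^q$ for all $h$, then $w$ is differentiable and $[w']_\alpha\le CM$.*

*(b) If $[w']_\alpha\le M$, then $\|w'(x)\|\le M+2\sup_{\|h\|\le1}|w(x+h)|$.*

*(c) If $w\ge0$ and $[w']_\alpha\le M$, then $\|w'\|\le(1+M)w^{\alpha/q}$.*

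*(d) If $w\ge-M$, $[w']_\alpha\le M$, and $\sigma\in C^\infty(\mathbb R)$ is constant near $+\infty$, then $\|\sigma\circ w\|_{1,\alpha}$ is bounded in terms of $M,\sigma,\alpha$ only.*

*Proof.* The first part of (a) follows by integration, and it implies (b).

For the converse, consecutive terms of the sequence $2^jD_{2^{-j}h}w(x)$ differ by at most $M2^{-j\alpha}\|h\|^q$. Its limit $\ell_x(h)$ therefore exists and satisfies
$$|D_hw(x)-\ell_x(h)|\le CM\|h\|^q,\qquad \ell_x(2h)=2\ell_x(h).$$
The second difference with endpoints $x+2^{-j}h$ and $x+2^{-j}h'$ gives, in the limit, $\ell_x(h)+\ell_x(h')=\ell_x(h+h')$. Since $\ell_x$ is bounded near $0$, it belongs to $X^*$ and equals $w'(x)$. For $\|h\|=\|x-y\|$, expanding $w(y+h)-w(y)$ at $x$ and at $y$ gives $|(\ell_x-\ell_y)(h)|\le CM\|x-y\|^q$. This proves (a).

For (c), we have $0\le w(x)-t\|w'(x)\|+Mt^q$ for all $t>0$. Take $t=w(x)^{1/q}$, or let $t\to0$ if $w(x)=0$.

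For (d), let $\sigma$ be constant on $[R,\infty)$. By (c) applied to $w+M$, the derivative $w'$ is bounded on $\{w\le R\}$, hence also within distance $1$ of that set. So $\sigma'(w)w'$ is bounded, and it is $\alpha$-Hölder on pairs at distance at most $1$. Boundedness handles the other pairs. ∎

A finite-valued infimum of functions satisfying $D_h^2v\le B\|h\|^q$ satisfies the same inequality. In particular, (1) gives
$$D_h^2\operatorname{dist}(\cdot,S)^q\le\kappa\|h\|^q\quad(S\neq\emptyset),\qquad D_h^2Q_\lambda f\le\kappa\lambda\|h\|^q.\tag{2}$$

The next lemma is an order-preserving form of the Ilmanen-type insertion argument; compare [K], [AM] and [J]. Let $\mathcal L_B$ be the class of functions $w:X\to\mathbb R$ with $D_h^2w\ge-B\|h\|^q$ for all $h$. Put
$$E_Bv=\sup\{w\in\mathcal L_B:w\le v\}.$$
The operator $E_B$ preserves order, and it commutes with translations and with adding constants.

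**Lemma 5.** *Suppose $v$ is locally bounded above, has a continuous minorant in $\mathcal L_B$, and satisfies $D_h^2v\le B\|h\|^q$ for all $h$. Then $[(E_Bv)']_\alpha\le CB$.*

*Proof.* The function $e=E_Bv$ is locally bounded. It lies in $\mathcal L_B$, being a supremum of members of $\mathcal L_B$. For fixed $h$, the function
$$\tfrac12\big(e(\cdot+h)+e(\cdot-h)-B\|h\|^q\big)$$
belongs to $\mathcal L_B$ and is at most $v$. Hence it is at most $e$. Thus $|D_h^2e|\le B\|h\|^q$, and Lemma 4(a) applies. ∎

The key estimate uses the point-removal argument from Young's theory of integration [Y].

**Lemma 6 (monotone gluing).** *Let $\alpha<1$. Let $(a_i)_{i=0}^N$ and $(b_i)_{i=1}^N$ be sequences of functions on $X$, each nondecreasing or nonincreasing in $i$. Suppose $\|a_i\|_{1,\alpha}\le M$ and $\|b_i\|_{1,\alpha}\le M'$. Then*
$$\Big\|\sum_{i=1}^N(a_i-a_{i-1})b_i\Big\|_{1,\alpha}\le CMM',$$
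*with $C$ independent of $N$.*

*Proof.* We may assume that $M=M'=1$ and that both sequences are nondecreasing. Put $b_0=b_1$ and call the sum $S$. Then $|S|\le2$. By Lemma 4(a),(b), it suffices to prove $|D_h^2S(x)|\le Cr^q$ when $0<r=\|h\|\le1$.

With all functions evaluated at $x$,
$$D_h^2S=\sum_i(a_i-a_{i-1})D_h^2b_i+\sum_ib_i\,(D_h^2a_i-D_h^2a_{i-1})+J(h)+J(-h),$$
where
$$J(h)=\sum_i(A_i-A_{i-1})B_i,\qquad A_i=D_ha_i(x),\quad B_i=D_hb_i(x).$$
By monotonicity, the first sum has modulus at most $4r^q$. After summation by parts, the second has modulus at most $8r^q$. It remains to estimate $J(h)$; the estimate for $J(-h)$ is the same.

Put $c_i=a_i(x)+a_i(x+h)+b_i(x)+b_i(x+h)$. This sequence is nondecreasing and $c_N-c_0\le8$. Let $i<j$ and $\tau=c_j-c_i$, and let $w$ be $a_j-a_i$ or $b_j-b_i$. Then $w\ge0$ on $X$, $[w']_\alpha\le2$, and $w(x)+w(x+h)\le\tau$. Hence $|D_hw(x)|\le\tau$. By Lemma 4(a),(c), also
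$$|D_hw(x)|\le3r\tau^{\alpha/q}+2r^q .$$
Use the first bound if $\tau\le r^q$ and the second otherwise. This gives
$$|A_j-A_i|,\ |B_j-B_i|\le5\min\{\tau,\ r\tau^{\alpha/q}\}.\tag{3}$$

For a partition $P=\{0=i_0<\dots<i_{l+1}=N\}$, set
$$J_P=\sum_{s=1}^{l+1}(A_{i_s}-A_{i_{s-1}})B_{i_s}.$$
If $l\ge1$, some interior point $i_s$ satisfies $c_{i_{s+1}}-c_{i_{s-1}}\le16/l$. By (3), removing it changes $J_P$ in modulus by
$$|(A_{i_s}-A_{i_{s-1}})(B_{i_{s+1}}-B_{i_s})|\le C\min\{l^{-2},\ r^2l^{-2\alpha/q}\}.$$
Start from the full partition and remove points in this way until only $\{0,N\}$ is left. For that partition, $|J_P|\le2r^2$. Since $2\alpha/q<1$,
$$|J(h)|\le2r^2+Cr^2\sum_{l\le r^{-q}}l^{-2\alpha/q}+C\sum_{l>r^{-q}}l^{-2}\le C\big(r^2+r^{2-q+2\alpha}+r^q\big).$$
Finally, $2-q+2\alpha=q$. ∎

## 3. A convex exhaustion

Fix a dense sequence $(x_i)$ in $X$. If $\alpha=1$, choose it inside the linear span of the blocks of the decomposition, and let it contain a basis of each block. Put
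$$K_n=\operatorname{conv}\{x_1,\dots,x_n\},\qquad d_n=\operatorname{dist}(\cdot,K_n),\qquad U_n=\{d_n<1\}.$$
Then $d_n\downarrow0$ pointwise. The sets $U_n$ are bounded, open and convex, and they increase to $X$.

### Smooth substitutes for $d_n^q$

Fix a convex $\zeta\in C^\infty(\mathbb R)$ with $\zeta(t)=0$ for $t\le\frac1{20}$ and $\zeta(t)=t-\frac1{10}$ for $t\ge\frac3{20}$. It is nondecreasing, and
$$t-\tfrac1{10}\le\zeta(t)\le(t-\tfrac1{20})_+.$$
The function $\rho=\zeta(\|\cdot\|^q)$ is convex and $C^k$, with derivatives bounded on bounded sets. Lemma 4(a),(d), with $\sigma=\mathrm{id}-\zeta$, give $[\rho']_\alpha\le C$.

Let $\mu_n$ be normalized Lebesgue measure on $K_n$, relative to its affine hull. For $\beta>0$ put
$$W_{n,\beta}(x)=-\beta^{-1}\log\int_{K_n}e^{-\beta\rho(x-a)}\,d\mu_n(a).$$
This function is $C^k$. It is convex on every line by Prékopa's theorem [Pr], which says that finite-dimensional marginals of log-concave functions are log-concave. The Cauchy–Schwarz inequality gives $D_h^2W_{n,\beta}\le\sup D_h^2\rho\le C\|h\|^q$. Hence $[W_{n,\beta}']_\alpha\le C$.

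Clearly $W_{n,\beta}\ge\zeta(d_n^q)$. Moreover, $W_{n,\beta}\to\zeta(d_n^q)$ uniformly on bounded sets as $\beta\to\infty$. To see this, restrict the integral to $(1-t)a_0+tK_n$, where $a_0\in K_n$ is nearest to $x$ and $t$ is small. This set has measure at least $t^n$.

Choose $\beta_n$ so that $W_{n,\beta_n}\le\zeta(d_n^q)+2^{-n}/10$ on $\{d_n\le6\}$, and set
$$V_n=W_{n,\beta_n}+2^{-n}/10.$$
Then $V_n\ge0$ and $V_n\ge d_n^q-\frac1{10}$ on $X$, while
$$V_{n+1}\le V_n\le d_n^q+\tfrac1{10}\qquad\text{on }\{d_n\le6\}.\tag{4}$$

### Two partitions of unity

Choose nonincreasing functions $\theta,\tilde\theta\in C^\infty(\mathbb R)$ such that:

* $\theta=1$ on $(-\infty,4^q+\frac1{10}]$ and $\theta=0$ on $[5^q-\frac1{10},\infty)$;
* $\tilde\theta=1$ on $(-\infty,\frac{11}{10}]$ and $\tilde\theta=0$ on $[2^q-\frac1{10},\infty)$.

Put $\chi_n=\theta(V_n)$, $\tilde\chi_n=\tilde\theta(V_n)$ and $\chi_0=\tilde\chi_0=0$. For $n\ge1$,
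$$\chi_n=\begin{cases}1&\text{if }d_n\le4,\\0&\text{if }d_n\ge5,\end{cases}\qquad\tilde\chi_n=\begin{cases}1&\text{if }d_n\le1,\\0&\text{if }d_n\ge2.\end{cases}\tag{5}$$
By (4) and (5), both sequences are nondecreasing. By Lemma 4(d),
$$\|\chi_n\|_{1,\alpha},\ \|\tilde\chi_n\|_{1,\alpha}\le C.\tag{6}$$
Thus $p_n=\chi_n-\chi_{n-1}$ and $\tilde p_n=\tilde\chi_n-\tilde\chi_{n-1}$ define nonnegative partitions of unity. Both vanish on $U_N$ when $n>N$.

### A criterion for delta-convexity

Let $\mathcal A$ consist of all functions $F(\xi_1,\dots,\xi_s,V_1,\dots,V_s)$, where $s\in\mathbb N$, $\xi_i\in X^*$ and $F\in C^\infty(\mathbb R^{2s})$. These functions are bounded on bounded sets and are $C^k$ with locally $\alpha$-Hölder derivative.

Let $\mathcal D$ consist of the functions on $X$ that agree on each $U_n$ with some member of $\mathcal A$. The next proof is a smooth version of Hartman's construction; see [VZ].

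**Lemma 7.** *Every $w\in\mathcal D$ is regular d.c.*

*Proof.* We first find a convex $\varphi_n\in\mathcal A$ such that $w+\varphi_n$ is convex on $U_n$. Write $w=F\circ y$ on $U_n$, where $y=(\xi_1,\dots,\xi_s,V_1,\dots,V_s)$. Take a compact cube containing $y(U_n)$. For $M$ large, and then $M'$ large, the function
$$F(z)+M|z|^2+M'(z_{s+1}+\dots+z_{2s})$$
is convex on the cube and nondecreasing there in its last $s$ variables. Since the $V_i$ are convex and nonnegative, $\varphi_n=M|y|^2+M'\sum_{i\le s}V_i$ works.

Let $\nu\in C^\infty(\mathbb R)$ be convex with $\nu(t)=|t|$ for $|t|\ge1$, and put
$$m(a,b)=\tfrac12\big(a+b+\nu(a-b)\big).$$
The function $m$ is convex and nondecreasing in each variable. It satisfies $m(a+c,b+c)=m(a,b)+c$, and it equals $\max(a,b)$ when $|a-b|\ge1$.

Set $\Phi_1=\varphi_1$. Suppose $\Phi_n\in\mathcal A$ is convex and $w+\Phi_n$ is convex on $U_n$. For new constants $M,M'>0$, consider the convex function
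$$\psi=\varphi_{n+1}-M+M'\zeta(V_n-\tfrac12).$$
The factor $\zeta(V_n-\frac12)$ vanishes on $\{d_n<\frac14\}$ and is at least $\frac1{10}$ on $\{d_n>\frac9{10}\}$. We can therefore choose $M$, and then $M'$, so that
$$\psi\le\Phi_n-1\ \text{ on }\{d_n<\tfrac14\},\qquad\psi\ge\Phi_n+1\ \text{ on }U_{n+1}\cap\{d_n>\tfrac9{10}\}.$$
Put $\Phi_{n+1}=m(\Phi_n,\psi)$, a convex member of $\mathcal A$. The function $w+\Phi_{n+1}=m(w+\Phi_n,w+\psi)$ is convex on $U_n$. It equals $w+\psi$ on $U_{n+1}\cap\{d_n>\frac9{10}\}$. So it is locally convex on $U_{n+1}$, hence convex there.

We have $\Phi_{n+1}=\Phi_n$ on $\{d_n<\frac14\}$, and these open convex sets increase to $X$. Thus $\Phi=\lim\Phi_n$ agrees locally with members of $\mathcal A$. Both $\Phi$ and $w+\Phi$ are convex on $X$. ∎

### Mollification

We use the standard device of convolving along a sequence of directions; see [HJ]. Let $t_i$ be independent random variables with an even $C^\infty$ density supported in $[-1,1]$. Put
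$$Z=\sum_i\frac{2^{-i}t_ix_i}{1+\|x_i\|},\qquad w^\sharp(x)=\mathbb E\,w(x+Z).$$
The vector $Z$ is symmetric and takes values in a compact subset of the unit ball. The operation $w\mapsto w^\sharp$ preserves order and commutes with translations. If $[w']_\alpha\le M$, then
$$[(w^\sharp)']_\alpha\le M,\qquad|w^\sharp-w|=\tfrac12|\mathbb E\,D_Z^2w|\le M.\tag{7}$$

On the span of any finite linearly independent subfamily of $(x_i)$, the function $w^\sharp$ is $C^\infty$. Indeed, it is there the convolution of a continuous function with a smooth compactly supported density.

Suppose also that $w$ is invariant under a closed subspace $Y$ of finite codimension. Some such span is a complement of $Y$. Hence $w^\sharp$ is a $C^\infty$ function of finitely many continuous linear functionals, and so $w^\sharp\in\mathcal A$.

## 4. The main construction

**Proposition 8.** *If $[u']_\alpha\le1$, there is $g\in\mathcal D$ with $\|g-u\|_{1,\alpha}\le C$.*

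It suffices to bound this norm uniformly on every open ball $B(x_0,1)$. Write $T_a(x)=u(a)+u'(a)(x-a)$, so that $|u(x)-T_a(x)|\le\|x-a\|^q$.

### Proof for $\alpha<1$

**Step 1: a doubly monotone array.** Choose finite sets $S_1\subset S_2\subset\cdots$ such that $S_n\subset K_n$ is a $1$-net of $K_n$. Choose finite sets $F_1\subset F_2\subset\cdots$ in $X^*$ such that $F_m$ contains $u'(a)$ for each $a\in S_m$, and a norming functional of $a-b$ for all distinct $a,b\in S_m$. Put
$$Y_m=\bigcap_{\xi\in F_m}\ker\xi,\qquad|x|_m=\operatorname{dist}(x,Y_m).$$
These seminorms increase with $m$ and are at most $\|\cdot\|$. If $\xi$ vanishes on $Y_m$, then $|\xi(x)|\le\|\xi\|\,|x|_m$. In particular, $|a-b|_m=\|a-b\|$ for $a,b\in S_m$.

For such $a,b$ and any $x$, we have $\|a-b\|\le|x-a|_m+|x-b|_m$. Therefore
$$\begin{aligned}T_b(x)-T_a(x)&=u(b)-T_a(b)+(u'(b)-u'(a))(x-b)\\&\le\|a-b\|^q+\|a-b\|^\alpha|x-b|_m\\&\le4|x-a|_m^q+4|x-b|_m^q.\end{aligned}\tag{8}$$

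For $1\le n\le m$, define
$$v_{n,m}(x)=\min_{a\in S_n}\{T_a(x)+4|x-a|_m^q\},\qquad H_{n,m}=(E_{4\kappa}v_{n,m})^\sharp .$$
By (2), $D_h^2v_{n,m}\le4\kappa\|h\|^q$. For $b\in S_n$, (2) and (8) show that $T_b-4|\cdot-b|_m^q$ is a minorant of $v_{n,m}$ in $\mathcal L_{4\kappa}$. So Lemma 5 applies, and
$$|E_{4\kappa}v_{n,m}(x)-u(x)|\le5\|x-b\|^q\qquad(b\in S_n).$$

The function $v_{n,m}$ is $Y_m$-invariant, nonincreasing in $n$ and nondecreasing in $m$. Both $E_{4\kappa}$ and $\sharp$ preserve these properties. Using (7), we obtain:

* **(i)** $H_{n,m}\in\mathcal A$ and $[H_{n,m}']_\alpha\le C$;
* **(ii)** in the range $n\le m$, $H_{n,m}$ is nonincreasing in $n$ and nondecreasing in $m$;
* **(iii)** $|H_{n,m}-u|\le C(1+d_n)^q$ on $X$.

**Step 2: gluing.** Define
$$g=\sum_{1\le n\le m}p_n\,\tilde p_m\,H_{n,m}.$$
Only indices $n,m\le N$ contribute on $U_N$, so $g\in\mathcal D$.

Fix $x_0$ and let $B=B(x_0,1)$. Let $j$ be the first index with $d_j(x_0)<6$, and let $l\ge j$ be the first with $d_l(x_0)<3$. By (5), on $B$ we have
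$$\chi_n=0\ \ (n<j),\qquad\chi_n=1\ \ (n\ge l),\qquad\tilde\chi_m=0\ \ (m<l).$$
Thus the two partitions involve only indices $j\le n\le l\le m$ on $B$. For $N\ge l$ it follows that
$$g-u=\sum_{n=j}^lp_n\sum_{m=l}^N\tilde p_m\,(H_{n,m}-u)\qquad\text{on }B\cap U_N.\tag{9}$$

Let $\gamma(x)=\tilde\theta(\|x-x_0\|^q)$. This function is nonnegative, equals $1$ on $B$, vanishes off $B(x_0,2)$, and satisfies $\|\gamma\|_{1,\alpha}\le C$.

For $j\le n\le l\le m$, property (iii) bounds $H_{n,m}-u$ by $C$ on $B(x_0,4)$. Property (i) and Lemma 4(b) then bound its derivative on $B(x_0,3)$. Hence
$$b_{n,m}=\gamma\,(H_{n,m}-u)$$
satisfies $\|b_{n,m}\|_{1,\alpha}\le C$ on all of $X$. These functions retain the monotonicity in (ii).

By (6) and Lemma 6, applied in the index $m$,
$$G_n=\sum_{m=l}^N(\tilde\chi_m-\tilde\chi_{m-1})\,b_{n,m}\qquad\text{satisfies}\qquad\|G_n\|_{1,\alpha}\le C.$$
The weights are nonnegative and independent of $n$, so $G_j\ge\dots\ge G_l$. A second application of Lemma 6 gives
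$$\Big\|\sum_{n=j}^l(\chi_n-\chi_{n-1})\,G_n\Big\|_{1,\alpha}\le C.$$
By (9), this last sum equals $g-u$ on $B\cap U_N$. The constant is independent of $x_0$ and $N$, and the open sets $B\cap U_N$ increase to $B$. This proves the required bound. ∎

### Proof for $\alpha=1$

We use a variant of Moulis's approximation of the identity [M]. By (7) and Lemma 4(b), we may replace $u$ by $u^\sharp$. Then $u$ is $C^\infty$ on every finite sum of blocks.

The space $X$ is uniformly smooth, hence reflexive, so the decomposition is shrinking. This means that the adjoints of its partial sum projections converge pointwise to the identity of $X^*$. Since $u'(K_n)$ is compact, we can choose a subsequence $(P_n)$ of these projections such that
$$P_na=a,\qquad\|u'(a)\circ(I-P_n)\|\le1\qquad(a\in K_n).$$
Put
$$\Psi(x)=\sum_np_n(x)P_nx,\qquad g=u\circ\Psi.$$
On $U_N$, the map $\Psi$ takes values in $P_NX$ and its coordinates agree with members of $\mathcal A$. Hence $g\in\mathcal D$.

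Fix $x_0$ and let $j$ be the first index with $d_j(x_0)<6$. Choose $a\in K_j$ with $\|x_0-a\|<6$. On $B(x_0,1)$, summation by parts gives
$$R(x):=x-\Psi(x)=\sum_{i\ge j}\chi_i(x)\,(P_{i+1}-P_i)(x-a).$$

By unconditionality, $((s_i),z)\mapsto\sum_{i\ge j}s_i(P_{i+1}-P_i)z$ is a bilinear map $\ell_\infty\times X\to X$ of norm at most $C$. By (6) and Lemma 4(a), the map $x\mapsto(\chi_i(x))_i\in\ell_\infty$ is differentiable, with $\|\cdot\|_{1,1}$-norm at most $C$. So $R$ has $\|\cdot\|_{1,1}$-norm at most $C$ on $B(x_0,1)$. Also $P_jR=0$.

Let $v=u-T_a$. Then $v(a)=0$, $v'(a)=0$ and $[v']_1\le1$. On $B(x_0,1)$,
$$g(x)-u(x)=v(x-R(x))-v(x)-u'(a)(I-P_j)R(x).$$
Both $x$ and $x-R(x)$ lie within distance $C$ of $a$. By the chain rule, each of the three terms has $\|\cdot\|_{1,1}$-norm at most $C$ on this ball. ∎

## 5. Proofs of the main results

### Proof of Theorem 3

Replacing $u$ by $u(\delta\,\cdot)/(A\delta^q)$, we may assume $A=\delta=1$. Subtracting a constant from the function in Proposition 8 gives $g_1\in\mathcal D$ with
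$$g_1\le u,\qquad\|g_1-u\|_{1,\alpha}\le C.$$
If $\inf u=-\infty$, take $g=g_1$ and apply Lemma 7.

Otherwise assume $\inf u=0$, and put $g_2=\zeta\circ g_1\in\mathcal D$. Since $g_1\ge-C$, Lemma 4(d) with $\sigma=\mathrm{id}-\zeta$ gives $\|g_2-u\|_{1,\alpha}\le C$. Moreover,
$$0\le g_2\le\zeta(u)\le u-\min\{u,\tfrac1{20}\}.\tag{10}$$
It remains to remove the extra zeros of $g_2$.

Fix a nonnegative $\sigma_0\in C^\infty(\mathbb R)$ with $\sigma_0(0)=1$ and $\sigma_0=0$ on $[\frac12,\infty)$. For $a\in X$ and $r>0$, the function
$$b(x)=\sigma_0\big(\rho((x-a)/r)\big)$$
is positive near $a$, vanishes off $B(a,r)$, and has finite $\|\cdot\|_{1,\alpha}$-norm. For large $M$, both $M(t+t^2)$ and $\sigma_0(t)+M(t+t^2)$ are convex and nondecreasing on $[0,\infty)$. So $b$ is regular d.c. On bounded sets, its two convex parts have finite $\|\cdot\|_{1,\alpha}$-norm and bounded derivatives of each order at most $k$.

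By the Lindelöf property, there are countably many such functions $b_i$, with $\inf_{B(a_i,r_i)}u>0$, whose positivity sets cover $\{u>0\}$. Choose $c_i>0$ so small that:

* $c_ib_i\le2^{-i}\min\{u,\frac1{20}\}$ and $\|c_ib_i\|_{1,\alpha}\le2^{-i}$;
* on $B(0,i)$, both convex parts of $c_ib_i$ have $\|\cdot\|_{1,\alpha}$-norm and $C^{\min(i,k)}$-norm at most $2^{-i}$.

Then $w=\sum_ic_ib_i$ is regular d.c., satisfies $\|w\|_{1,\alpha}\le1$, and is positive exactly on $\{u>0\}$.

Put $g=g_2+w$. By Lemma 7, $g$ is regular d.c. By (10), $0\le g\le u$, and $g$ has the same zeros as $u$. Finally, $\|g-u\|_{1,\alpha}\le C$. ∎

### Proof of Theorem 1

We first recall the standard properties of $Q_\lambda$. If $f$ is bounded below, then for every $r>0$,
$$\min\Big\{\inf_{B(x,r)}f,\ \inf f+\lambda r^q\Big\}\le Q_\lambda f(x)\le f(x).$$
Together with lower semicontinuity, this shows that $Q_\lambda f$ has the same infimum and minimizers as $f$, and that $Q_\lambda f\to f$ pointwise as $\lambda\to\infty$. It also gives uniform convergence on compact sets and on bounded sets under the respective hypotheses.

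If $f$ is uniformly continuous, then for each $\varepsilon>0$ there is $c_\varepsilon$ with $|f(x)-f(y)|\le\varepsilon+c_\varepsilon\|x-y\|$. Hence
$$0\le f-Q_\lambda f\le\varepsilon+\sup_{r\ge0}(c_\varepsilon r-\lambda r^q),$$
so the convergence is uniform on $X$. In all cases, $Q_\lambda f$ is finite and locally bounded above.

Put $u=E_{\kappa\lambda}(Q_\lambda f)$. For each $z$, the function
$$x\mapsto Q_{\lambda/2}f(z)-\lambda\|x-z\|^q$$
belongs to $\mathcal L_{\kappa\lambda}$. It lies below $Q_\lambda f$, because $\frac12\|z-y\|^q\le\|z-x\|^q+\|x-y\|^q$. Evaluating it at $x=z$, and using (2) and Lemma 5, we obtain
$$Q_{\lambda/2}f\le u\le Q_\lambda f,\qquad[u']_\alpha\le C\lambda.$$
In particular, $u$ has the same infimum and minimizers as $f$.

The map $f\mapsto u$ preserves order and commutes with translations and with adding constants. Thus $f(\cdot+h)\le f+\omega(\|h\|)$ implies $u(\cdot+h)\le u+\omega(\|h\|)$.

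Apply Theorem 3 to $u$, with $\delta$ so small that $0\le u-g\le\eta$ and $\|u'-g'\|\le\eta$. This gives assertions 1–4. The convergence statements follow from assertion 1. ∎

### Proof of Corollary 2

Assume $L>0$. We have
$$f-Q_{\lambda/2}f\le\sup_{r\ge0}\big(Lr-\tfrac\lambda2r^q\big)\le L(2L/\lambda)^{1/\alpha}.$$
Apply Theorem 1 with $\lambda=2L(2L/\varepsilon)^\alpha$, after decreasing $\eta$ so that $\eta\le\varepsilon/4$.

If $f$ is bounded, replace $g$ by $\inf f+\frac L{L+\eta}(g-\inf f)$. This function is $L$-Lipschitz. It lies below $g$ by at most $\frac\eta L(\sup f-\inf f)$, which is at most $\varepsilon/4$ for small $\eta$. ∎

## 6. Sharpness and scope

**The exponent cannot be improved.** Suppose the norm is a uniform limit of functions with globally $\alpha$-Hölder derivative. Composing one of them with a cutoff gives a $C^{1,\alpha}$ bump function, by Lemma 4(d). A space with such a bump has an equivalent norm with modulus of smoothness of power type $1+\alpha$ [DGZ, Section V.3]. Thus, for $\alpha<1$ and separable $X$, the approximation in Corollary 2 (with $k=1$) is possible for some equivalent norm exactly when $X$ can be renormed to satisfy (1).

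**The rate cannot be improved.** Let $f=L\|\cdot\|$ and $f-\varepsilon\le g\le f$. For $\|h\|=2\varepsilon/L$, we have $D_h^2g(0)\ge2\varepsilon$. Lemma 4(a) then gives
$$[g']_\alpha\ge2^{-q}L^{1+\alpha}\varepsilon^{-\alpha}.$$

**For $\alpha<1$, the convex parts cannot have globally Hölder derivatives.** On $\mathbb R$, let $g=g_1-g_2$ with $g_1,g_2$ convex and $[g_2']_\alpha<\infty$. Put $s_i=\frac\pi2+2\pi i$. Convexity gives
$$\sum_{i=1}^ND_\pi^2g_2(s_i)\le\pi\big(g_2'(s_N+\pi)-g_2'(s_1-\pi)\big)=O(N^\alpha).$$
Hence $\limsup_iD_\pi^2g(s_i)\ge0$. Since $D_\pi^2\sin(s_i)=-4$, it follows that $\sup|g-\sin|\ge1$.

In particular, the globally $C^{1,\alpha}$ approximants $\Delta_n^{1+\alpha}f$ of [C], whose subtracted part is a multiple of $|x|^{1+\alpha}$, do not converge uniformly for $f=\sin$. So Theorem 1 cannot be obtained by a finer analysis of that sequence.

**Scope.** The results cover every separable $L_p$ space, $1<p<\infty$, with $\alpha=\min\{1,p-1\}$. There one can take any positive integer $k<p$, and $k=\infty$ if $p$ is an even integer. The following are not proved here.

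* For nonseparable $X$ satisfying (1), the function $u$ in the proof of Theorem 1 still satisfies assertions 1–4, with $\eta=0$. We do not obtain delta-convexity in that case.
* If (1) holds with $\alpha=1$ but $X$ has no unconditional finite-dimensional decomposition, we obtain every exponent $\alpha<1$, but not the endpoint.
* Our approximants are Δ-convex in the sense defined in [C]. Unlike the approximants constructed there, their convex parts are not claimed to be bounded on all bounded sets.

## References

[AM] D. Azagra and C. Mudarra, *$C^{1,\omega}$ extension formulas for 1-jets on Hilbert spaces*, Adv. Math. 389 (2021).

[C] M. Cepedello Boiso, *On regularization in superreflexive Banach spaces by infimal convolution formulas*, Studia Math. 129 (1998), 265–284; arXiv:math/9706214.

[DGZ] R. Deville, G. Godefroy and V. Zizler, *Smoothness and Renormings in Banach Spaces*, Pitman Monographs 64, 1993.

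[HJ] P. Hájek and M. Johanis, *Smooth approximations*, J. Funct. Anal. 259 (2010), 561–582.

[J] M. Johanis, *A note on $C^{1,\alpha}$-smooth approximation of Lipschitz functions* (2024), karlin.mff.cuni.cz/~johanis/papers/23d-approxC1Lip.pdf.

[K] V. Kryštof, *Generalized versions of Ilmanen lemma: insertion of $C^{1,\omega}$ or $C^{1,\omega}_{\rm loc}$ functions*, Comment. Math. Univ. Carolin. 59 (2018), 223–231.

[LL] J.-M. Lasry and P.-L. Lions, *A remark on regularization in Hilbert spaces*, Israel J. Math. 55 (1986), 257–266.

[M] N. Moulis, *Approximation de fonctions différentiables sur certains espaces de Banach*, Ann. Inst. Fourier 21 (1971), 293–345.

[MO] C. Mudarra and T. Oikari, *Approximation in Hölder spaces*, arXiv:2401.01695.

[Pi] G. Pisier, *Martingales with values in uniformly convex spaces*, Israel J. Math. 20 (1975), 326–350.

[Pr] A. Prékopa, *On logarithmic concave measures and functions*, Acta Sci. Math. (Szeged) 34 (1973), 335–343.

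[VZ] L. Veselý and L. Zajíček, *On compositions of d.c. functions and mappings*, arXiv:0706.0624.

[W] Z. Wang, *Whitney-type real-analytic approximation on Banach spaces I: the $C^0$ and $C^1$ cases*, arXiv:2611.12181.

[Y] L. C. Young, *An inequality of the Hölder type, connected with Stieltjes integration*, Acta Math. 67 (1936), 251–282.
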